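\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\shd}{\mathcal{D}}
\newcommand{\she}{\mathcal{E}}
\newcommand{\shh}{\mathcal{H}}
\newcommand{\shk}{\mathcal{K}}
\newcommand{\shq}{\mathcal{Q}}
\newcommand{\shw}{\mathcal{W}}
\newcommand{\rhom}{R\mathcal{H}om}
\newcommand{\thom}{\mathcal{T}hom}
\newcommand{\muhom}{\mu hom}
\newcommand{\rsect}{R\Gamma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
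\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Micro-support and Levi problem\\ for $\R$-constructible sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an $\R$-constructible sheaf on a complex manifold $X$. To each generic point of the micro-support of $F$ we attach an integer, computed from a Levi form and a Morse group. We prove that its maximum over an open conic set is exactly the highest degree in which $\muhom(F,\sho_X)$ has cohomology on that set. Nothing is assumed about the singularities of the micro-support or the rank of the Levi form. We deduce topological criteria for the vanishing of the Dolbeault cohomology of subanalytic open sets, and for the solvability in hyperfunctions of analytic systems of vector fields whose first integrals have discrete fibers.
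\end{abstract}

\section{Introduction}

Two basic questions about a linear system of differential equations are how its solutions propagate and whether it can be solved. Both make sense in the complex of generalized functions $\rhom(F,\sho_X)$ attached to an $\R$-constructible sheaf $F$ on a complex manifold $X$, and in its microlocalization $\muhom(F,\sho_X)$.

For propagation there is a geometric estimate, valid for every $F$, in terms of the micro-support $SS(F)$ \cite{KS}. Kashiwara, Monteiro Fernandes and Schapira \cite{KMS} extended it to the temperate solutions of regular systems, again for every $F$.

Solvability is the question of the degrees in which these complexes live. It is already hard for $\rhom(F,\sho_X)$ itself; in \cite[Theorem 2.3]{KMS}, for instance, the concentration of the temperate microlocal complex is a hypothesis. For the constant sheaf on an open set, the question is the Levi problem. For an analytic subset, it asks for the local cohomological dimension. For the direct image of a constant sheaf by a real analytic map, it concerns the local solvability of a system of complex vector fields.

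The earlier answers that we know concern special geometries. Domains with smooth boundary are treated in \cite{AG,ES}. When $SS(F)$ is the conormal bundle to a submanifold, one has vanishing outside a range of degrees whose length is the nullity of the Levi form, and concentration under a constancy assumption on its signature \cite{SKK,KS2}. These results have been extended to manifolds with boundary and to dihedra \cite{DZ1,DZ2,Z}. For complex analytic subsets with arbitrary singularities, the local cohomological dimension is topological \cite{O,RSW}. For systems of vector fields, see \cite{Tr,CH} in corank one, and the introduction of \cite{JY} for a recent account.

In this paper we determine the top degree for every $F$. We define an integer $q_F(p)$ at the generic points $p$ of $SS(F)$ and prove, for any open conic set $U\subset T^*X$, that
\begin{equation}\label{eq:main}
\sup\{j;\,H^j\muhom(F,\sho_X)|_U\neq0\}=\sup\{q_F(p);\,p\in U\}.
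\end{equation}
The integer $\dim X-q_F(p)$ is the lowest degree occurring in the Morse groups of $F$ at $p$ for real parts of holomorphic functions. So \eqref{eq:main} is a converse to the theorems of Andreotti--Frankel and Andreotti--Narasimhan \cite{AF,AN}: the topological consequences of the vanishing of holomorphic cohomology imply that vanishing.

The main point is that the singular points of $SS(F)$ cannot raise the top degree. We do not analyse these points. We introduce a large parameter $k$ and count. With $n=\dim X$, a subset of $SS(F)$ of dimension less than $2n$ carries only $o(k^n)$ independent approximate cohomology classes. On the other hand, a Heisenberg group produces at least $ck^n$ classes from any non-zero one. The first count is inspired by Demailly's holomorphic Morse inequalities \cite{De}, and the second by Bernstein's inequality \cite{B}; a related principle for line bundles is in \cite{FKL}. We also use the bumping method of \cite{AG}, and Tamarkin's idea \cite{Ta} of recording exponential sizes in an additional variable.

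We do not study the lowest degree. For temperate cohomology we prove that our condition is necessary, but not that it is sufficient.

\section{Notations and main results}

We follow the notations of \cite{KS}. Let $X$ be a complex manifold of dimension $n$. We identify $T^*X$ with the real cotangent bundle. Let $F\in D^b_{\R-c}(\C_X)$, and set $D'F=\rhom(F,\C_X)$ and $DF=D'F[2n]$. The complex of temperate cohomology \cite{K} is denoted by $\thom(F,\sho_X)$. A complex is said to be in degrees $\le q$ if its cohomology vanishes in degrees $>q$. For a real function $\varphi$, set
$$\mu_\varphi(F)_x=(\rsect_{\{\varphi\ge\varphi(x)\}}F)_x.$$

A point $p\in SS(F)$ over $x$ is called \emph{generic} if $SS(F)$ coincides near $p$ with the conormal bundle to a real analytic submanifold $S$. Generic points form a dense open subset of $SS(F)$. At such a point, $F\simeq L_S$ in $D^b(X;p)$ for a complex of vector spaces $L$ \cite[Proposition 6.6.1]{KS}. If $d\varphi(x)=p$ and the Hessian of $\varphi|_S$ at $x$ is non-degenerate with $\iota$ negative eigenvalues, then
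\begin{equation}\label{eq:morse}
\mu_\varphi(F)_x\simeq L[-\iota].
\end{equation}
When $\varphi=\re h$ with $h$ holomorphic, we call \eqref{eq:morse} a \emph{holomorphic Morse group} of $F$ at $p$.

Set $T^c_xS=T_xS\cap iT_xS$. The Hermitian part of the Hessian of $\re h|_S$ on $T^c_xS$ depends only on $p$. It is the Levi form of $S$ at $p$. Let $s^+(p)$ be the number of its positive eigenvalues, and define
\begin{equation}\label{eq:q}
q_F(p)=n-\dim_\C T^c_xS+s^+(p)-\min\{j;\,H^j(L)\ne0\}.
\end{equation}
An inequality $q_F\le q$ on a set refers to the generic points in that set.

\begin{theorem}\label{T:1}
Let $U\subset T^*X$ be an open conic set and let $q\in\Z$. The following conditions are equivalent.
\begin{enumerate}
\item $\muhom(F,\sho_X)|_U$ is in degrees $\le q$.
\item $\muhom(F,\sho_X)_p$ is in degrees $\le q$ for all $p$ in a dense subset of $SS(F)\cap U$.
\item $q_F\le q$ on $U$.
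\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:2}
The following conditions are equivalent.
\begin{enumerate}
\item $\rhom(F,\sho_X)$ is in degrees $\le q$.
\item $\mu_{\re h}(D'F)_x$ is in degrees $\le n+q$ for all $x\in X$ and all $h\in\sho_{X,x}$.
\item $q_F\le q$ on $T^*X$.
\end{enumerate}
They hold whenever $\thom(F,\sho_X)$ is in degrees $\le q$. If $X=\C^n$ and $F$ has compact support, they are also equivalent to
\begin{enumerate}\setcounter{enumi}{3}
\item $\Ext^j(F,\sho_X)=0$ for all $j>q$.
\end{enumerate}
\end{theorem}

Taking $F=\C_\Omega$ gives the following.

\begin{corollary}
Let $\Omega$ be a bounded subanalytic open subset of $\C^n$. Then $H^j(\Omega;\sho)=0$ for all $j>q$ if and only if
$$H^j(\Omega\cap B,\ \Omega\cap B\cap\{\re h<0\};\C)=0\quad\text{for all }j>n+q,$$
for every $x\in\overline\Omega$, every holomorphic germ $h$ vanishing at $x$, and all sufficiently small balls $B$ centered at $x$.
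\end{corollary}

Now let $f\colon X\to Y$ be a smooth morphism, with $\dim Y=m$. The module $\shd_{X\to Y}$ is the basic system regular along $X\times_YT^*Y$; by \cite[Lemma 3.6]{KMS}, the others have finite resolutions by sums of copies of it.

\begin{theorem}\label{T:3}
Assume that the restriction of $f$ to $\supp F$ has discrete fibers. Then $\rhom_{\shd_X}(\shd_{X\to Y},\rhom(F,\sho_X))$ is in degrees $\le q$ if and only if $\mu_{\re h\circ f}(D'F)_x$ is in degrees $\le m+q$ for all $x\in X$ and all $h\in\sho_{Y,f(x)}$.
\end{theorem}

As an example, let $X$ be a complexification of a real analytic manifold $M$ and let $F=D'\C_M$. Then $f|_M$ is a system of first integrals of an analytic involutive structure of arbitrary corank $m$. Suppose that its fibers are discrete. Then the differential complex of this structure is locally exact on hyperfunctions in all degrees $>q$ if and only if all the groups $\mu_{\re h\circ f}(\C_M)_x$ are in degrees $\le m+q$.

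\section{Holomorphic Morse groups}

This section is purely geometric. We work in local coordinates, and use freely the estimates for micro-supports of \cite[\S5.4]{KS}. Stratifications are subanalytic $\mu$-stratifications. The index of a real quadratic form is its number of negative eigenvalues.

\begin{lemma}\label{L:index}
Let $p$ be a generic point of $SS(F)$. The lowest degree in which some holomorphic Morse group of $F$ at $p$ is non-zero is $n-q_F(p)$.
\end{lemma}
\begin{proof}
Set $\nu=\dim_\C T^c_xS$. A non-degenerate Hessian of index $\iota$ is positive definite on a real subspace of $T^c_xS$ of codimension $\le\iota$. This subspace contains a complex subspace of dimension $\ge\nu-\iota$, on which the Levi form is positive definite. Hence $\iota\ge\nu-s^+(p)$.

Conversely, write $T_xS=\C^\nu\times\R^a\times\{0\}$, with coordinates $(z,t)$ in which the Levi form is $\sum\lambda_j|z_j|^2$. By adding a complex quadratic form to $h$, we can make the Hessian equal to
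$\sum\lambda_j|z_j|^2+A\sum_{\lambda_j\le0}\re z_j^2+|t|^2$.
For large $A$ this form is non-degenerate of index $\nu-s^+(p)$.
\end{proof}

It follows that $q_F$ is lower semicontinuous, so an inequality $q_F\le q$ may be checked on a dense subset of $SS(F)$. It also follows that $q_F\le n$ when $F$ is a sheaf in degree $0$. By \eqref{eq:q}, we have $q_{F\boxtimes F'}(p,p')=q_F(p)+q_{F'}(p')$.

\begin{lemma}\label{L:ball}
If $q_F\le q$ over a neighborhood of $x$, then $q_{F_B}\le q$ for all sufficiently small open balls $B$ centered at $x$.
\end{lemma}
\begin{proof}
Write $B=\{\varrho<0\}$ with $\varrho=|z-x|^2-r^2$, and choose a stratification adapted to $F$. For small $r$, the sphere $\partial B$ is transversal to the strata. Moreover, the covectors over $\partial B$ which lie in the closures of two distinct conormal bundles form a set of dimension $\le2n-2$. Over $\partial B$ we have
$$SS(F_B)\subset SS(F)+\R_{\ge0}d\varrho,\qquad SS(F_{\overline B})\subset SS(F)+\R_{\le0}d\varrho.$$
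So it is enough to consider a covector $p'=p+\lambda d\varrho$ at $z_0\in\partial B$, where $\lambda>0$ and $p\in SS(F)$ lies in the closure of only one $T^*_SX$. Then $p'\notin SS(F_{\overline B})$, so $F_B\simeq F_{\partial B}[-1]$ at $p'$.

The complex $L$ attached to $p$ is the normal Morse datum \cite{GM,Sch}, which may be computed on a normal slice inside $\partial B$. Hence a holomorphic Morse group of $F_B$ at $p'$ is $L[-1-\iota']$, where $\iota'$ is the index of $\re h$ on $S\cap\partial B$. The function $\re h-\lambda\varrho$ agrees with $\re h$ on $\partial B$ and has differential $p$. It is the sum of a pluriharmonic function and $-\lambda|z-z_0|^2$, so its index on $S$ is at least $\nu-s^+(p)$. Therefore $1+\iota'\ge\nu-s^+(p)$.
\end{proof}

\begin{lemma}\label{L:cut}
Let $p=(x;\xi_0)$ with $\xi_0\ne0$. Assume $q_F\le q$ on a conic neighborhood $U$ of $p$. Then $F$ is isomorphic at $p$ to an $\R$-constructible $F_1$ with $q_{F_1}\le q$ over a whole neighborhood of $x$.
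\end{lemma}
\begin{proof}
Choose a closed convex polyhedral cone $\gamma$ whose polar $\gamma^\circ$ is a small conic neighborhood of $\xi_0$. Set
$$A=\gamma\cap\{v;\langle v,\xi_0\rangle<\eps\},\qquad F_1=Ra_*(F\boxtimes\C_A),\qquad a(y,v)=y+v.$$
We have $SS(\C_A)\subset\overline A\times\gamma^\circ$. The micro-support of $\C_{\gamma\setminus\{0\}}$ contains no covector in $\Int\gamma^\circ$ \cite[Proposition 5.2.3]{KS}. Hence that of $\C_{A\setminus\{0\}}$ contains $\xi_0$ only over $\{\langle v,\xi_0\rangle=\eps\}$. The values of $\langle y,\xi_0\rangle$ at the points $(y;\xi_0)\in SS(F)$ are locally finite in number \cite[Proposition 8.3.12]{KS}. So, for small $\eps$, the morphism $\C_A\to\C_{\{0\}}$ induces an isomorphism $F_1\to F$ at $p$.

Choose a stratification whose conormal bundles contain all $(y+v;\xi)$ with $(y;\xi)\in SS(F)$ and $(v;\xi)\in SS(\C_A)$. Consider a holomorphic Morse group $\mu_{\re h}(F_1)_{x_1}$, with $x_1$ near $x$ and $h(x_1)=0$. We may assume that its covector lies in the closure of only one conormal bundle. Take a small closed ball $B$ around $x_1$, and then a small $t>0$. The only stratified critical point of $\re h$ on $B\cap\{|\re h|\le t\}$, boundary strata included, is $x_1$. The Morse group is the cohomology of $F\boxtimes\C_A$ on the pair
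\begin{equation}\label{eq:pair}
\bigl(a^{-1}B\cap\{\psi\le t\},\ a^{-1}B\cap\{\psi\le-t\}\bigr),\qquad\psi=\re h\circ a.
\end{equation}

Add $\chi(y+v)(\langle y,\xi'\rangle+\langle v,\xi''\rangle)$ to $\psi$. Here $\chi$ has small support and equals $1$ near $x_1$, and $\xi',\xi''$ are small covectors with $\xi'-\xi''\in\Int\gamma^\circ$. The pair \eqref{eq:pair} is unchanged. By compactness, all the new critical points lie in the interior of $\{\chi=1\}$. By Sard's theorem, we may assume that they are non-degenerate and occur at products of generic points.

At such a point, the $v$-component of $d\psi$ belongs to $\gamma^\circ$. So its $y$-component belongs to $\Int\gamma^\circ$, and is a point of $U$. There $q_{F\boxtimes\C_A}\le q+n$ and $\psi$ is pluriharmonic, so the local Morse group is in degrees $\ge n-q$. By the Morse lemma \cite[Proposition 5.4.17]{KS}, the same holds for \eqref{eq:pair}.
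\end{proof}

For $\zeta\in\C^n$ we write $z\zeta=\sum z_j\zeta_j$.

\begin{lemma}\label{L:crit}
Assume $q_F\le q$. Set $G=DF$ and $\Phi(z,\zeta)=\re z\zeta+c|z|^2$ with $c>0$. Suppose that $d_z\Phi(z_0,\zeta_0)$ is a generic point of $SS(G)$, and that $z_0$ is a non-degenerate critical point of $\Phi(\cdot,\zeta_0)$ on the corresponding manifold $S$. Let $g(\zeta)$ be the critical value for $\zeta$ near $\zeta_0$, and let $s$ be the number of negative eigenvalues of the complex Hessian of $g$ at $\zeta_0$. Then $\mu_{\Phi(\cdot,\zeta_0)}(G)_{z_0}$ is in degrees $\le q-n-s$.
\end{lemma}
\begin{proof}
By \eqref{eq:morse}, $\mu_{\re h}(G)$ is dual to $\mu_{-\re h}(F)$. So the holomorphic Morse groups of $G$ are in degrees $\le q-n$. Let $\iota$ be the index of $\Phi(\cdot,\zeta_0)$ on $S$. It suffices to find a holomorphic $h$ such that $\re h$ has the same differential and has index $\ge\iota+s$ on $S$. A small perturbation then makes it non-degenerate.

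Choose a holomorphic polynomial $h_0(\zeta)$ of degree $2$ such that $g+\re h_0$ has a critical point of index $n+s$ at $\zeta_0$. Then $\Phi+\re h_0$ has index $\iota+n+s$ on $S\times\C^n$. Subtracting $c|z-z_0|^2$ does not lower the index, and leaves the real part of a holomorphic polynomial $H$ of degree $2$. After a small change in $h_0$, we may assume that $H_{\zeta\zeta}$ is invertible. Completing the square gives $H=h(z)+H_0(\zeta-\zeta(z))$, where $H_0$ is a non-degenerate complex quadratic form. Since $\re H_0$ has index $n$, this $h$ is as required.
\end{proof}

\section{Laplace transform and cochains}\label{S:lap}

In Sections \ref{S:lap}--\ref{S:van}, $X=\C^n$ and $F$ is supported in the unit ball. We set $G=DF$. Let $X^*$ be the dual space, with coordinate $\zeta$, and let $P=X\times X^*$. We still write $G$ for its inverse image on $P$.

For $\tau>0$, let $\shh_\tau$ be the subsheaf of the constant sheaf $\sho(X^*)_X$ whose stalk at $z$ consists of the entire functions which are $O(e^{\re z\zeta+\tau'|\zeta|})$ for some $\tau'<\tau$.

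\begin{lemma}\label{L:lap}
$\mathrm{RHom}(F,\sho_X)\simeq R\varprojlim_{\tau\to0}\rsect(X;G\otimes\shh_\tau)[-n]$.
\end{lemma}
\begin{proof}
By \cite[Propositions 3.1.14 and 3.4.4]{KS}, the left side is the cohomology of $G\boxtimes\sho_X$ with support in the diagonal. This is the derived limit of the cohomology with support in $\{|z-w|\le\tau\}$. As $\supp G$ is compact, we may use instead the cohomology with compact support of $\{|z-w|<\tau\}$.

Now integrate in $w$. On the open ball of center $z$ and radius $\tau$, the complex $\rsect_c(\,\cdot\,;\sho_X)$ is concentrated in degree $n$, where it is the space of analytic functionals on the ball. The Fourier--Borel transform identifies this space with $(\shh_\tau)_z$ \cite[Theorem 4.5.3]{Ho}. The projection formula gives the result.
\end{proof}

We also need a version with a large integer parameter $k$. Fix a sequence of finite-dimensional Hermitian spaces $E_k$. Let $\shw$ be the sheaf on $X^*$ of sequences $(f_k)$ of holomorphic functions with values in $E_k^*$. For a continuous real function $\Psi$ on $P$, let $\shw_\Psi$ be the following subsheaf of the inverse image of $\shw$. Its stalk at $(z,\zeta)$ consists of the germs satisfying $|f_k|=O(e^{kt})$ uniformly near $\zeta$, for some $t<\Psi(z,\zeta)$. We use the same notation on $\R\times X^*$ and on $X^*$.

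These sheaves increase with $\Psi$. They are right modules over the ring $\mathcal R$ of bounded sequences of endomorphisms of the $E_k$. For $a\ge0$, set $T^a=(e^{-ak})\in\mathcal R$. We shall use three facts.

\begin{itemize}
\item[(W1)] If $h(\zeta)$ is holomorphic, multiplication by $e^{kh}$ identifies $\shw_\Psi$ with $\shw_{\Psi+\re h}$.
\item[(W2)] Let $\Psi'\le\Psi$ and $\Psi_0'\le\Psi_0$, with $|\Psi-\Psi_0|\le a$ and $|\Psi'-\Psi'_0|\le a$. Then the endomorphism $T^{2a}$ of $\shw_\Psi/\shw_{\Psi'}$ factors through $\shw_{\Psi_0}/\shw_{\Psi_0'}$.
\item[(W3)] For fixed $\zeta$, the sheaf $\shw_\Psi$ is a filtrant limit of finite sums of sheaves $\C_{\{\Psi>t\}}$ with $t\ge-\infty$, compatibly for all $\Psi$.
\end{itemize}
For (W3), choose in each finite-dimensional space of germs a basis adapted to the filtration by growth rate. Let $t$ be the coordinate on $\R$. It follows from (W3) that the derived direct image on $X^*$ of $\C_{[t_1,t_2]}\otimes\shw_{t+g(\zeta)}$ is $\shw_{t_1+g}$, and that of $\C_{(t_1,t_2]}\otimes\shw_{t+g(\zeta)}$ is zero.

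We now describe these cohomologies by normed complexes. Triangulate the unit ball compatibly with $G$. Represent $G$ by a bounded complex of finite sums of sheaves $\C_\sigma$, with $\sigma$ closed simplices \cite[\S\S8.1--8.2]{KS}. For $\bx=(x_0,\dots,x_a)\in\sigma^{a+1}$, let $[\bx]\subset X$ be the convex hull in the affine structure of $\sigma$.

A \emph{cochain} $u$ assigns, to each summand $\C_\sigma$ and each $\bx$, a $(0,\bullet)$-form $u(\bx)$ on $X^*$. Cochains form a complex. Its differential $d$ is the sum, with the usual signs, of the differential of $G$, the simplicial coboundary and $\bar\partial$. Set
$$\|u\|_\Psi=\sup_\bx\Bigl\|\bigl(|u(\bx)|+|\bar\partial u(\bx)|\bigr)\exp\bigl(-\max_{z\in[\bx]}\Psi(z,\cdot)\bigr)\Bigr\|_{L^2(X^*)}.$$
The operator $d$ and multiplication by a fixed cut-off function of $\zeta$ are bounded for these norms, uniformly in $\Psi$.

Let $\shk_\tau$ be the Banach complex defined by the weight $\re z\zeta+\tau|\zeta|$. Let $\shk(\Psi)$ be the complex of sequences of $E_k^*$-valued cochains $u_k$ which are supported in a common compact subset of $X^*$ and satisfy $\|u_k\|_{k\Psi}=O(e^{-ak})$ for some $a>0$.

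\begin{lemma}\label{L:coch}
The complex $\bigcup_{\tau'<\tau}\shk_{\tau'}$ computes $\rsect(X;G\otimes\shh_\tau)$, and $\shk(\Psi)$ computes $\rsect_c(P;G\otimes\shw_\Psi)$. These identifications are compatible with changes of weight and with the action of $\mathcal R$.
\end{lemma}
\begin{proof}
We use the Alexander--Spanier argument on each $\sigma$. Localize by restricting to the $\bx$ contained in an open subset of $\sigma$ and, in the second case, to an open subset of $X^*$. The associated sheaves are soft, because smooth functions act through the variables $(x_0,\zeta)$. By a partition of unity, their compactly supported sections are the elements of our complex, modulo those which vanish on all sufficiently small $\bx$.

This last subcomplex is acyclic. Indeed, an iterated barycentric subdivision, and its usual homotopy with the identity, replace $\bx$ by a bounded number of affine simplices contained in $[\bx]$. So they are bounded for all our norms.

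On a stalk, the cone operator contracts the simplicial direction. It changes the weight by an arbitrarily small multiple of $|\zeta|$, respectively of $k$, which the strict inequalities absorb. What remains is the Dolbeault complex with the growth condition of the stalk of $\shh_\tau$, respectively of $\shw_\Psi$. It is a resolution of that stalk by \cite[Theorem 4.4.2]{Ho}, applied on $X^*$ with a convex weight, respectively on small balls.
\end{proof}

Set $\shk_0=\bigcap_{\tau>0}\shk_\tau$. Truncation in $\zeta$ shows that $\shk_{\tau'}$ lies in the closure of $\shk_0$ in $\shk_\tau$ when $\tau'<\tau$. By the Mittag-Leffler theorem, $\shk_0\simeq R\varprojlim\shk_\tau$. The two lemmas now give
\begin{equation}\label{eq:ext}
\Ext^{i+n}(F,\sho_X)\simeq H^i(\shk_0).
\end{equation}

\section{An asymptotic estimate}\label{S:asym}

In this section and the next, we assume $q_F\le q$ on $T^*X$ and fix a degree $i>q-n$. Let $c>0$, and let $\beta_0\ge\beta_1$ be smooth plurisubharmonic functions on $X^*$ which agree for $|\zeta|\ge R$. Set
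$$\Phi=\re z\zeta+c|z|^2,\qquad\Phi_0=\Phi+\beta_0,\qquad\Phi_1=\Phi+\beta_1.$$

An element $\alpha$ of an $\mathcal R$-module is called \emph{$(a,\ell)$-small} if $T^a\alpha b=0$ for some $b\in\mathcal R$ satisfying
$$\|b_k\|\le1,\qquad|\det b_k|\ge\exp(-\ell k^{n+1})\quad\text{for large }k.$$
A morphism is called $(a,\ell)$-small if all the elements of its image are. When several such operations are applied in succession, the pairs $(a,\ell)$ add. In particular they add in extensions of modules. In a finite direct sum the same $T^a$ serves for all the summands, so only the numbers $\ell$ add.

\begin{proposition}\label{P:small}
Every element of $H^i(P;G\otimes\shw_{\Phi_0}/\shw_{\Phi_1})$ is $(\delta,\eps)$-small for all $\delta,\eps>0$.
\end{proposition}

Let $\eta$ be the inverse of a large integer, and set $\rho=\sqrt\eta$ and $\omega=\eta(\beta_0-\beta_1)$. The above sheaf has a filtration with $1/\eta$ graded pieces of the form
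$$\shq=G\otimes\shw_\Psi/\shw_{\Psi-\omega},\qquad\Psi=\Phi+\beta,$$
where $\beta$ is a convex combination of $\beta_0$ and $\beta_1$. These pieces have compact support. We shall show that, for small $\eta$, every element of $H^i(P;\shq)$ is $(3\delta\eta,\eps\eta)$-small. As $\delta$ is arbitrary, this will prove the proposition. All constants below are independent of $\eta$ and $\beta$.

Stratify $\supp G$ compatibly with $G$, and set
$$\Lambda=\Bigl\{(z,\zeta)\in P;\ |\zeta|\le R+1,\ d_z\Phi(z,\zeta)\in\bigcup_ST^*_SX\Bigr\}.$$
Since $d_z\Phi$ identifies $P$ with $T^*X$, this is a compact subanalytic set of dimension $\le2n$. For $K\subset P$, let $K^r$ be its closed $r$-neighborhood, and let $N(K)$ be the least number of balls of radius $\rho$ which cover it. Cubes are closed and parallel to the axes, and $CQ$ is the cube $Q$ dilated by $C$ about its center.

\subsection{A bound valid in all degrees}

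Let $\theta\colon P\to[0,1]$ be smooth with $|d\theta|\le1/\rho$. Set $\shq_\theta=G\otimes\shw_{\Psi-\theta\omega}/\shw_{\Psi-\omega}$.

\begin{lemma}\label{L:cube}
There is a constant $C$, independent of $\theta$, with the following property. For every cube $Q$ of side $r\le\rho$ and every $j$, the restriction $H^j(CQ;\shq_\theta)\to H^j(Q;\shq_\theta)$ is $(Cr\rho,C\eta^{n+1})$-small.
\end{lemma}
\begin{proof}
We may assume that $Q$ meets the support of $\shq_\theta$. On a fixed dilate of $Q$, up to errors $O(r\rho)$, the function $\Psi$ is affine and the functions $\omega$, $\theta\omega$ are constant. By (W1) and (W2), it suffices to prove that restriction is $(0,C\eta^{n+1})$-small for the sheaf $G\otimes\shw_l/\shw_{l-e}$. Here $l$ is a real linear function of $z$, and $e$ is a constant with $0\le e\le C\eta$.

Let $Q'$ be a cube of $X$. By uniform finiteness in subanalytic families, the number of singular points of $Rl_*(G_{Q'})$ and the dimensions of its stalks are bounded independently of $l$ and $Q'$. So this complex on $\R$ is an iterated extension of at most $N_0$ shifted sheaves $\C_{[t_1,t_2]}$, with $t_1\le t_2$ and $N_0$ depending only on $G$. Consequently, the direct image of our sheaf from $Q'\times X^*$ to $X^*$ is an iterated extension of at most $N_0$ shifted copies of $\shw_0/\shw_{-e}$.

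It is enough to treat this last sheaf and the restriction from a closed ball to the concentric ball of half the radius, since we can halve $N_0$ times. On a closed ball, $\shw_0$ and $\shw_{-e}$ have no higher cohomology. So a class is represented by a section $(f_k)$ of $\shw_0$.

The Taylor coefficients of $f_k$ of order $\le ek/\log2$ at the center are at most $(C\eta k+1)^n$ linear forms on $E_k$. Let $b_k$ be $1$ on their common kernel and $e^{-ek}$ on its orthogonal complement. By the Schwarz lemma, $(f_kb_k)$ is a section of $\shw_{-e}$ on the smaller ball. Finally, $-\log|\det b_k|\le C\eta^{n+1}k^{n+1}$ for large $k$.
\end{proof}

Fix a large constant $C_0$ and set $r_0=C_0\rho$.

\begin{lemma}\label{L:closed}
For each $j$ and $\delta>0$ there is a constant $C_\delta$ such that, for every closed $K\subset P$, the restriction $H^j(K^{3r_0};\shq)\to H^j(K;\shq)$ is
$$\bigl(\delta\eta,\ C_\delta\,\eta^{n+1}N(\Lambda\cap K^{4r_0})\bigr)\text{-small.}$$
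\end{lemma}
\begin{proof}
We may assume $K$ compact. Choose $\theta$ equal to $1$ on $K^{r_0}\setminus\Lambda^{3r_0}$, supported in $K^{3r_0}\setminus\Lambda^{r_0}$, and with $|d\theta|\le1/r_0$.

We first claim that $G\otimes\shw_\Psi/\shw_{\Psi-\theta\omega}$ has no global cohomology. By proper base change and (W3), it suffices to show, for fixed $\zeta$ and $t$, that $\rsect(\{\Psi-\lambda\theta\omega\le t\};G)$ is independent of $\lambda\in[0,1]$. We have $|d_z(\theta\omega)|\le C\eta/r_0<r_0$ if $C_0$ is large. Hence $d_z(\Psi-\lambda\theta\omega)\notin SS(G)$ on $\supp(\theta\omega)$, and elsewhere the sublevel set does not move. Therefore the micro-support of $G\otimes\C_{\{\Psi-\lambda\theta\omega\le t\}}$, viewed in the variables $(z,\lambda)$, contains no non-zero multiple of $d\lambda$. Its direct image on the $\lambda$-axis is locally constant, which proves the claim.

Thus $\shq_\theta\to\shq$ induces an isomorphism on the cohomology of $K^{3r_0}$, and we may replace $\shq$ by $\shq_\theta$. Inside $K^{r_0}$, this sheaf is supported in $\Lambda^{3r_0}$.

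Let $Q_a$ be the cubes of a grid of side $r$ which meet $K$. Set $Q_a^{m}=(C+2)^mQ_a$, with $C$ as in Lemma \ref{L:cube}, and $K_m=\bigcup_aQ_a^m$. For a set $I$ of $l+1$ indices, set $Q^m_I=\bigcap_{a\in I}Q_a^m$. There are \v Cech spectral sequences, compatible with restriction,
$$E_1^{l,j-l}=\bigoplus_IH^{j-l}(Q_I^m;\shq_\theta)\Longrightarrow H^j(K_m;\shq_\theta).$$
The filtration on $H^j$ has at most $m_0$ steps, where $m_0$ depends only on $j$ and $G$. Take $r=r'\rho$, where $r'>0$ is small and depends on $\delta$, so that in particular $K_{m_0}\subset K^{r_0}$.

Let $m<m_0$. If $Q_I^m\ne\emptyset$ and $a\in I$, then $Q_I^m\subset Q_a^m\subset CQ_a^m\subset Q_I^{m+1}$. By Lemma \ref{L:cube}, the restriction from $Q_I^{m+1}$ to $Q_I^m$ is $(\delta\eta/m_0,C\eta^{n+1})$-small. It is zero unless $Q_I^m$ meets $\Lambda^{3r_0}$, which happens for at most $C_\delta N(\Lambda\cap K^{4r_0})$ sets $I$.

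So we can kill the leading term of a class by restricting it from $K_{m+1}$ to $K_m$ and applying the corresponding operation. This moves the class one step further in the filtration. After $m_0$ steps it is zero.
\end{proof}

\subsection{The generic points}

Call a point of $\Lambda$ \emph{good} if $d_z\Phi$ lies in the closure of only one $T^*_SX$ and the Hessian of $\Phi(\cdot,\zeta)|_S$ is non-degenerate. For fixed $z\in S$, this Hessian is $2c$ times the Euclidean form plus a term linear in the covector $d_z\Phi$. Its determinant is thus a non-zero polynomial on each conormal space. Hence the points which are not good form a compact subanalytic set $\Sigma$ of dimension $<2n$.

\begin{lemma}\label{L:good}
Let $\Lambda_0\subset\Lambda\setminus\Sigma$ be compact, and let $M,\delta>0$. If $\eta$ is small enough, then $T^{\delta\eta}\alpha|_Q=0$ for all $\alpha\in H^i(P;\shq)$ and all cubes $Q$ of side $M\rho$ which meet $\Lambda_0$.
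\end{lemma}
\begin{proof}
By compactness, we may work near one good point $(z_0,\zeta_0)$. Let $g(\zeta)$ be the critical value as in Lemma \ref{L:crit}. Set $\varphi=\Phi-g$ and $\tilde g=g+\beta$, so that $\Psi=\varphi+\tilde g$.

Choose a small closed ball $B$ around $z_0$ whose boundary is transversal to the strata and to their intersections with $\{\varphi(\cdot,\zeta_0)=0\}$. For $\zeta$ near $\zeta_0$, the function $\varphi(\cdot,\zeta)$ has only one stratified critical point on $B$ with value near $0$. At this point $\varphi=0$ and $d_\zeta\varphi=0$. So, near $(0,\zeta_0)$, the direct image of $G_B$ by $(\varphi,\zeta)$ has its micro-support in the union of the zero section and the conormal bundle to $\{t=0\}$. It is therefore the inverse image of a complex $G_0$ on an interval $[-t_1,t_1]$, constant on each side of $0$. The complex $L=\mu_t(G_0)_0$ is the Morse group of $G$ at the critical point. For $0<t'\le t_1$ we have a distinguished triangle
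$$L_{\{0\}}\to(G_0)_{[-t',0]}\to L'_{[-t',0]}\xrightarrow{+1},$$
where $L'$ is the stalk of $G_0$ at $-t_1$.

Let $\Delta$ be a closed polydisc of radius $O(M\rho)$ containing the projection of $Q$ on $X^*$. We take it in unitary coordinates centered at its center which diagonalize the complex Hessian of $\tilde g$ there. Set $K(t')=(B\times\Delta)\cap\{|\varphi|\le t'\}$. The projection formula and the remark following (W3) give an exact sequence
$$H^i(\Delta;L\otimes\shw_{\tilde g}/\shw_{\tilde g-\omega})\to H^i(K(t');\shq)\to H^i(\Delta;L'\otimes\shw_{\tilde g-t'}/\shw_{\tilde g-t'-\omega}).$$
As soon as $\omega<t_1/2$, restriction from $t'=t_1$ to $t'=t_1/2$ is zero on the third term. Hence $\alpha|_{K(t_1/2)}$ comes from the first term. Since $Q\subset K(t_1/2)$, it remains to show that $T^{\delta\eta}$ kills the first term.

On $\Delta$, up to errors $O(\rho^3)=o(\eta)$, the function $\omega$ is constant and $\tilde g$ is the sum of a pluriharmonic function and $\psi=\sum\lambda_j|\zeta_j|^2$. Let $s$ be the number of negative $\lambda_j$. As $\beta$ is plurisubharmonic, the complex Hessian of $g$ has at least $s$ negative eigenvalues. So $L$ is in degrees $\le q-n-s$ by Lemma \ref{L:crit}. By (W1) and (W2), we are reduced to proving
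$$H^j(\Delta;\shw_\psi)=0\quad\text{for }j>s.$$

Compute this group with sequences of smooth forms near $\Delta$, all of whose derivatives are $O(e^{k(\psi-a)})$ for some $a>0$. In a variable with eigenvalue $\lambda\ge0$, invert $\bar\partial$ by the kernel $e^{2k\lambda(\zeta-w)\bar w}/\pi(\zeta-w)$. It preserves the bounds, up to powers of $k$, because
$$2\re\bigl((\zeta-w)\bar w\bigr)+|w|^2=|\zeta|^2-|\zeta-w|^2.$$
The Dolbeault--Grothendieck induction removes from a closed form all the $d\bar\zeta_j$ with $\lambda_j\ge0$. In degree $>s$ nothing remains.
\end{proof}

\subsection{End of the proof of Proposition \ref{P:small}}

Fix $\delta$ and $\eps$. Let $\kappa$ be small and $M$ large, and let $\Lambda_0$ be the closure of $\Lambda\setminus\Sigma^\kappa$. Take a grid of side $M\rho$ in $P$. Shrink each of its cubes which meets $\Lambda_0$ to the concentric cube of side $(M-1)\rho$. Let $K$ be the disjoint union of these smaller cubes, and let $Z$ be the closure of $P\setminus K$.

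Let $\alpha\in H^i(P;\shq)$. By Lemma \ref{L:good}, $T^{\delta\eta}\alpha$ vanishes on $K$. After an operation given by Lemma \ref{L:closed}, it also vanishes on $Z^{6r_0}$. It is then the Mayer--Vietoris coboundary of a class on $K\cap Z^{6r_0}$.

The covering $(K,Z^{6r_0})$ is refined by the covering $(\{\dist(\cdot,Z)\ge3r_0\},Z^{3r_0})$. So only the restriction of that class to $\{\dist(\cdot,Z)=3r_0\}$ matters, and Lemma \ref{L:closed} applies to it. Hence $\alpha$ is
$$\bigl(3\delta\eta,\ 2C_\delta\,\eta^{n+1}N(\Lambda\cap Z^{10r_0})\bigr)\text{-small.}$$

For a compact subanalytic set $A\subset P$ of dimension $\le2n$, one has
$$\limsup_{\eta\to0}\eta^nN(A)\le C\,\mathrm{vol}_{2n}(A),$$
with $C$ depending only on $n$; this is the bound of metric entropy by variations \cite[Chapters 3 and 5]{YC}. A point of $\Lambda\cap Z^{10r_0}$ lies either in $\Sigma^\kappa$ or within $11r_0$ of a wall of the grid. Average over the translates of the grid. For one of them, only a fraction $O(1/M)$ of the balls of a minimal covering of $\Lambda$ contain points of the second kind. Thus
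$$\eta^nN(\Lambda\cap Z^{10r_0})\le C\,\mathrm{vol}_{2n}(\Lambda\cap\Sigma^\kappa)+C/M+o(1).$$
Since $\dim\Sigma<2n$, we can make the right side less than $\eps/2C_\delta$ by choosing $\kappa$ and $M$, and then $\eta$. \qed

\section{The vanishing theorem on $\C^n$}\label{S:van}

\subsection{The Heisenberg group}

We keep the notations of Section \ref{S:asym}. For a scalar cochain $u$, consider the seminorm
$$|u|_k=\inf_v\bigl(\|v\|_{k\Phi_0}+\|u-dv\|_{k\Phi_1}\bigr).$$
Since $\Phi_0=\Phi_1$ for $|\zeta|\ge R$, we may cut off $v$ and require it to be supported in $\{|\zeta|\le R+1\}$. This costs only a constant factor.

\begin{proposition}\label{P:bump}
Let $\delta>0$. For all large $k$ and all cochains $u$ of degree $i$ supported in $\{|\zeta|\le R+1\}$,
$$|u|_k\le e^{\delta k}\bigl(\|u\|_{k\Phi_0}+\|du\|_{k\Phi_1}\bigr).$$
\end{proposition}
\begin{proof}
Let $(u_k)$ be any sequence of such cochains with $\|u_k\|_{k\Phi_0}+\|du_k\|_{k\Phi_1}\le1$. It is enough to show, for each small $\delta$, that $|u_k|_k\le e^{C\delta k}$ for large $k$, with $C$ independent of $\delta$. Powers of $k$ will be absorbed in these exponentials.

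Set $J=\lfloor\delta^2k\rfloor$. For $a=(a',a'')\in\Z^n\times\Z^n$, define an operator on cochains by
$$(\Pi_au)(\zeta)=e^{a'\zeta/\delta}\,u\bigl(\zeta+2\pi\sqrt{-1}\,\delta a''/J\bigr).$$
These operators commute with $d$ and satisfy
\begin{equation}\label{eq:heis}
\Pi_a\Pi_{b}=e^{2\pi\sqrt{-1}\,a''b'/J}\,\Pi_{a+b}.
\end{equation}
Suppose $|a|_\infty\le2J$. On cochains supported in $\{|\zeta|\le R+2\}$, the operator $\Pi_a$ has norm at most $e^{C\delta k}$ for $\|\cdot\|_{k\Phi_0}$ and $\|\cdot\|_{k\Phi_1}$, because the weights are locally Lipschitz. The same then holds for $|\cdot|_k$.

Let $E_k$ be the space with orthonormal basis $\Pi_a$, $a\in[0,2J)^{2n}$. Let $E'_k$ be the subspace spanned by those with $a\in[0,J)^{2n}$. For a suitable $C$, the linear maps $A\mapsto e^{-C\delta k}Au_k$ on $E_k$ define a cocycle of $\shk(\Phi_0)/\shk(\Phi_1)$. By Lemma \ref{L:coch} and Proposition \ref{P:small}, its class is $(\delta,\delta^{2n+1}/2)$-small.

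The corresponding $b_k$ has at most $\delta^{2n}k^n/2<J^n$ singular values less than $e^{-\delta k}$. So there is a subspace $E''_k\subset E_k$ of codimension $<J^n$ on which $b_k^{-1}$ has norm at most $e^{\delta k}$. It follows that
\begin{equation}\label{eq:kill}
|Au_k|_k\le e^{C\delta k}|A|\quad\text{for }A\in E''_k.
\end{equation}

Let $A_1,\dots,A_r$ be an orthonormal basis of the orthogonal complement of $E'_k\cap E_k''$ in $E'_k$. Then $r<J^n$. The conditions $AA_1,\dots,AA_r\in E''_k$ are fewer than $J^{2n}=\dim E'_k$ linear equations on $A\in E'_k$. Choose a solution $A=\sum c_a\Pi_a$ of norm $1$. Then
$$|AA'u_k|_k\le e^{C\delta k}|A'|\quad\text{for all }A'\in E'_k.$$
For $A'=A_j$ this is \eqref{eq:kill}. For $A'\in E'_k\cap E''_k$ it follows from \eqref{eq:kill} by applying $A$.

Choose $a_0$ with $|c_{a_0}|\ge J^{-n}$. By \eqref{eq:heis} and the orthogonality of the characters of $(\Z/J)^{2n}$,
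$$\sum_{a\in[0,J)^{2n}}\Pi_a^{-1}\Pi_{a_0}^{-1}A\,\Pi_a=J^{2n}c_{a_0}.$$
Applying this identity to $u_k$ gives the required bound.
\end{proof}

\subsection{Pushing the error to infinity}

\begin{proposition}\label{P:van}
Assume that $F$ has compact support in $\C^n$ and that $q_F\le q$. Then $\Ext^j(F,\sho_X)=0$ for all $j>q$.
\end{proposition}
\begin{proof}
After a dilation, $F$ is supported in the unit ball. By \eqref{eq:ext}, we must show that a cocycle $u\in\shk_0$ of degree $i>q-n$ is a coboundary.

Set $w_0(\zeta)=(1+|\zeta|^2)^{1/8}-5$. There exist $R\ge1$ and a smooth plurisubharmonic function $w_1\le w_0$ such that $w_1=w_0\ge0$ for $|\zeta|\ge R$ and
\begin{equation}\label{eq:w}
w_1(\zeta)+2\le2w_0(\zeta/4)\le2w_0(\zeta/2)\quad\text{for all }\zeta.
\end{equation}
Indeed, $w_0$ itself satisfies \eqref{eq:w} outside some ball. It is an increasing convex function of $\log|\zeta|$, and its tangent lines at far away points lie below $-10$ on that ball. So we may take for $w_1$ a non-decreasing convex function of $\log|\zeta|$ which equals $-10$ on the ball and later joins $w_0$.

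We construct integers $k_m$ and numbers $\eps_m$, with $\eps_0=1$ and
$$(k_{m+1},\eps_{m+1})=(2k_m,\eps_m)\quad\text{or}\quad(4k_m,\eps_m/2).$$
In both cases $a_m=\eps_mk_m$ is doubled. Set
$$\Psi_m^j=\re z\zeta+a_m\bigl(|z|^2+w_j(\zeta/k_m)\bigr),\qquad j=0,1.$$
By \eqref{eq:w},
\begin{equation}\label{eq:next}
\Psi^1_m+2a_m\le\Psi^0_{m+1}.
\end{equation}
We also construct cochains $v_m$ supported in $\{|\zeta|\le(R+1)k_m\}$, so that $u_m=u-d(v_0+\dots+v_{m-1})$ satisfies
\begin{equation}\label{eq:ind}
\|u_m\|_{\Psi_m^0}\le1\quad\text{on }\{|\zeta|\le(R+1)k_m\}.
\end{equation}

Assume \eqref{eq:ind}. Let $\chi$ be a cut-off function equal to $1$ for $|\zeta|\le R$ and supported in $\{|\zeta|\le R+1\}$, and set $\chi_m=\chi(\zeta/k_m)$. The cochain $d(\chi_mu_m)$ is supported where $\Psi^0_m=\Psi_m^1$. In the variable $\zeta/k_m$, the weights $\Psi^j_m$ become $k_m\Phi_j$, with $c=\eps_m$ and $\beta_j=\eps_mw_j$. This rescaling changes the norms only by powers of $k_m$. So, if $k_m$ exceeds a threshold $k(\eps_m)$, Proposition \ref{P:bump} gives $v_m$ with
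$$\|v_m\|_{\Psi^0_m}+\|\chi_mu_m-dv_m\|_{\Psi^1_m}\le e^{a_m}.$$

The earlier corrections vanish on the support of $1-\chi_m$, so
$$u_{m+1}=(\chi_mu_m-dv_m)+(1-\chi_m)u.$$
By \eqref{eq:next}, the first term has norm at most $e^{-a_m}$ for the weight $\Psi^0_{m+1}$. On the support of the second term, $\Psi^0_{m+1}\ge\re z\zeta+2a_m$. Now use $u\in\shk_\tau$ with $\tau=\eps_m/4(R+1)$. On $\{|\zeta|\le4(R+1)k_m\}$, the second term has norm at most $C(\eps_m)e^{-a_m}$. After increasing $k(\eps_m)$, we get \eqref{eq:ind} for $m+1$, with either choice of $(k_{m+1},\eps_{m+1})$.

Start with $k_0\ge k(1)$, and multiply $u$ by a small constant to ensure \eqref{eq:ind} for $m=0$. Halve $\eps_m$ whenever $4k_m\ge k(\eps_m/2)$. Then the induction never stops, and $\eps_m\to0$.

Since $w_0(\zeta)\le|\zeta|-4$ and $|z|\le1$, we have $\Psi^0_m\le\re z\zeta+\eps_m|\zeta|-3a_m$. So, for every $\tau>0$ and all large $m$, the norm of $v_m$ in $\shk_\tau$ is at most $e^{-2a_m}$. Hence $v=\sum v_m$ converges in $\shk_0$. By \eqref{eq:ind}, $u_m$ tends to $0$ on compact subsets of $X^*$. Therefore $u=dv$.
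\end{proof}

\section{Proof of Theorems \ref{T:1}, \ref{T:2} and \ref{T:3}}

We first recall the stalks of $\muhom$. Let $p=(x;\xi)$, and use coordinates $(z,y)$ on $X\times X$. Let $\gamma$ range over the closed convex polyhedral cones contained in $\{v;\langle v,\xi\rangle>0\}\cup\{0\}$. Set $F^\gamma=(\pr_2^{-1}F)_{\{z-y\in\gamma\}}[-2n]$. By the definition of $\muhom$ and \cite[Theorem 4.3.2]{KS},
\begin{equation}\label{eq:stalk}
H^j\muhom(F,\sho_X)_p\simeq\varinjlim_\gamma H^j\rhom(F^\gamma,\pr_1^{-1}\sho_X)_{(x,x)}.
\end{equation}
For $\xi=0$ the only cone is $\{0\}$, and this group is $H^j\rhom(F,\sho_X)_x$.

\subsection{Necessity}

The next argument adapts H\"ormander's method for finding necessary conditions for solvability.

\begin{lemma}\label{L:nec}
Assume that $\muhom(F,\sho_X)_p$ is in degrees $\le q$. Let $h\in\sho_{X,x}$; if $\xi\neq0$, assume that $d\re h(x)=-\xi$. Then $\mu_{\re h}(D'F)_x$ is in degrees $\le n+q$. The same conclusion holds for every $h$ if $\thom(F,\sho_X)_x$ is in degrees $\le q$.
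\end{lemma}
\begin{proof}
We may assume $h(x)=0$, and we regard $h$ as a function of $z$ on $X\times X$. Near $x$, the function $\re h$ strictly decreases along the rays of $\gamma$. So, near $(x,x)$, the set $\{z-y\in\gamma,\ \re h(z)\ge0\}$ projects properly onto $\{\re h(y)\ge0\}$. Its fibers are star-shaped, and the fiber over $x$ is a point. Hence, compatibly for all $\gamma$,
\begin{equation}\label{eq:same}
\mu_{\re h}(D'F^\gamma)_{(x,x)}\simeq\mu_{\re h}(D'F)_x.
\end{equation}

Near $x$, represent $F$ by a bounded complex of finite sums of constant sheaves on subanalytic open sets. Represent $\C_{\{z-y\in\gamma\}}$ by the complex $\C_{\{z-y\notin\gamma\}}\to\C$. This gives a representation of $F^\gamma$ of the same kind. For an open ball $B$ around $(x,x)$, let $\she(\gamma,B,N)$ be the Fr\'echet space of families of currents of class $H^{-N}_{\rm loc}$ on the intersections of these open sets with $B$.

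In the limit over $B$ and $N$, the total de Rham differential $d$ computes the stalk of $D'F^\gamma$. Write $d=\partial_z+d''$. In each degree $a\le n$ with respect to $dz$, the operator $d''$ computes copies of the stalk of $\rhom(F^\gamma,\pr_1^{-1}\sho_X)[-a]$. By \eqref{eq:stalk}, a $d''$-cocycle of total degree $>n+q$ in one space $\she$ has a primitive in a later space $\she'$. By Baire's theorem and the open mapping theorem, $\she'$ may be taken to depend only on $\she$, and sequences tending to $0$ have primitives tending to $0$.

Consider a class of degree $j>n+q$ in \eqref{eq:same}. Temperate currents compute the dual of an $\R$-constructible sheaf \cite{K}. So this class is represented by a $d$-cocycle $u$ in some $\she$, supported in $\{\re h\ge0\}$.

Say that a sequence $(u_k)$ has order $\eps$ if $e^{-k(h+\eps)}u_k\to0$. The constant sequence $u$ has every positive order. Since $d''$ commutes with $e^{-kh}$, we can take $d''$-primitives without changing the order. The operator $\partial_z$ increases the order by an arbitrarily small amount. We remove the components of $u$ of degree $a=0,\dots,n$ one after the other, and obtain
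$$u=dv_k,\qquad(v_k)\text{ of order }\eps,$$
in a space $\she(\gamma',B',N')$ which does not depend on $\eps>0$.

On $B'_\eps=B'\cap\{\re h<-2\eps\}$, the $v_k$ are cocycles tending to $0$. Their classes lie in a finite-dimensional space and are determined by pairing with finitely many test forms, so these classes tend to $0$. Up to sign, the coboundary of each of them is the class of $u$ in $H^j(B',B'_\eps;D'F^{\gamma'})$. This class is therefore zero. By constructibility, for small $\eps$ this group equals $H^j(B',B'\cap\{\re h<0\};D'F^{\gamma'})$. So our class vanishes, by \eqref{eq:same}.

In the temperate case, apply the same argument on $X$, with $F$ in place of $F^\gamma$. Use the Hilbert spaces of currents which extend to $\C^n$ with class $H^{-N}$. In the limit, $d''$ then computes $\thom(F,\sho_X)_x$, while $d$ still computes $(D'F)_x$.
\end{proof}

\subsection{End of the proofs}

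\begin{proof}[Proof of Theorem \ref{T:2}]
By Lemma \ref{L:nec}, both (i) and the temperate hypothesis imply (ii). A holomorphic Morse group $\mu_{\re h}(F)_x$ is dual to $\mu_{-\re h}(D'F)_x[2n]$. So (ii) implies (iii), by Lemma \ref{L:index}.

The stalk $H^j\rhom(F,\sho_X)_x$ is the inductive limit of the groups $\Ext^j(F_B,\sho_{\C^n})$ over small coordinate balls $B$. So (iii) implies (i), by Lemma \ref{L:ball} and Proposition \ref{P:van}.

Now let $F$ have compact support in $\C^n$. By Proposition \ref{P:van}, (iii) implies (iv). Assume (iv). Represent $F$ by a bounded complex of finite sums of sheaves $\C_V$ with $V$ open, and let $\mathcal C$ be the corresponding Fr\'echet complex of smooth Dolbeault forms. It is exact in degrees $>q$. For a ball $B$, so is $\mathcal C\widehat\otimes\sho(B)$, since $\sho(B)$ is nuclear.

Let $w$ be the coordinate on $B$. Form the Koszul complex of $z-w$ on $\mathcal C\widehat\otimes\sho(B)$, placed in non-positive Koszul degrees. It is again exact in degrees $>q$. The Koszul complex of $z-w$ on $\sho_{V\times B}$ resolves $\sho_{V\cap B}$. So our complex computes $\rsect(B;\rhom(F,\sho_X))$, and (i) follows.
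\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Clearly (i) implies (ii). Assume (ii). By Lemmas \ref{L:nec} and \ref{L:index} and the duality just used, $q_F\le q$ on a dense subset of $SS(F)\cap U$. Semicontinuity gives (iii).

Assume (iii), and let $p=(x;\xi)\in U$. We may suppose that $q_F\le q$ over a whole neighborhood of $x$. For $\xi=0$ this holds because $U$ is open and conic. For $\xi\neq0$ we use Lemma \ref{L:cut}, since $\muhom(F,\sho_X)_p$ depends only on the class of $F$ in $D^b(X;p)$.

In the coordinates $(y,z-y)$ we have $F^\gamma=F\boxtimes\C_\gamma[-2n]$. Hence $q_{F^\gamma}\le q+n-2n=q-n$. By Theorem \ref{T:2}, $\rhom(F^\gamma,\sho_{X\times X})$ is in degrees $\le q-n$ near $(x,x)$. The holomorphic de Rham complex in $y$ is a resolution of $\pr_1^{-1}\sho_X$ of length $n$ by free $\sho_{X\times X}$-modules. So $\rhom(F^\gamma,\pr_1^{-1}\sho_X)$ is in degrees $\le q$, and \eqref{eq:stalk} gives (i).
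\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
The solution complex is $\rhom(F,f^{-1}\sho_Y)$. The statement is local on $X$, so we may assume that $f$ is proper with finite fibers on $\supp F$. Then $F_1=Rf_*F[2n-2m]$ is $\R$-constructible. Since $f^!\simeq f^{-1}[2n-2m]$, we have
$$Rf_*\rhom(F,f^{-1}\sho_Y)\simeq\rhom(F_1,\sho_Y),\qquad Rf_*D'F\simeq D'F_1.$$
For a complex supported in $\supp F$, the stalk of its direct image is the sum of its stalks on the fiber. It remains to apply Theorem \ref{T:2} to $F_1$.
\end{proof}

\end{document}
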